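\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{hypo}[theo]{Hypothesis}
\newtheorem{remar}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GamL}{\Gamma\mathrm{L}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[Equality in Wallace's bound]{Equality in Wallace's bound for the radical of a group algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wallace proved in 1968 that, for a finite $p$-solvable group $G$ with $|G|_p=p^a$, the radical of the group algebra in characteristic $p$ has nilpotency index at least $a(p-1)+1$. We determine all groups with $O_{p'}(G)=1$ that attain this bound. It follows that equality always forces $G$ to have $p$-length at most $2$.
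\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the nilpotency index $t(G)$ of the Jacobson radical of the group algebra $kG$, where $G$ is a finite $p$-solvable group and $k$ is a field of characteristic $p$. If $|G|_p=p^a$, then
$$a(p-1)+1\le t(G)\le p^a.$$
Tsushima \cite{Ts1} showed that the upper bound is attained exactly when the Sylow $p$-subgroups are cyclic. The lower bound is due to Wallace \cite{Wa}. The groups that attain it have been studied since the 1970s, but have been described only under further assumptions on their structure. We remove these assumptions.

Let $q$ be a power of $p$. Let $U(q)$ be the kernel of the norm map $\FF_{q^p}^\times\to\FF_q^\times$, and let $\sigma_q$ be the automorphism $y\mapsto y^q$ of $\FF_{q^p}$. Put
$$M(q)=\FF_{q^p}\rtimes U(q),\qquad A(q)=M(q)\rtimes\lan\sigma_q\ran .$$
For example, $A(2)\cong S_4$.

\begin{theo}\label{main}
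Let $G$ be a finite $p$-solvable group with $|G|_p=p^a$ and $O_{p'}(G)=1$. Then $t(G)=a(p-1)+1$ if and only if $O^{p'}(G)$ is isomorphic to a group
\begin{equation}\label{std}
\bigl(M(q_1)\times\cdots\times M(q_r)\bigr)\rtimes D,
\end{equation}
where $r\ge0$, the $q_j$ are powers of $p$, and $D$ is an elementary abelian $p$-group which acts on each $M(q_j)$ through a surjective homomorphism $\lambda_j:D\to\lan\sigma_{q_j}\ran$.
\end{theo}

\begin{corol}\label{cor}
Let $G$ be any finite $p$-solvable group with $|G|_p=p^a$.
\begin{enumerate}[\rm(i)]
\item The principal block of $kG$ has Loewy length $a(p-1)+1$ if and only if $O^{p'}(G/O_{p'}(G))$ has the form \eqref{std}.
\item If $t(G)=a(p-1)+1$, then $G$ has $p$-length at most $2$, and its Sylow $p$-subgroups embed in a direct power of $C_p\wr C_p$.
\end{enumerate}
\end{corol}

When $O_{p'}(G)\neq1$, the condition in (i) is necessary for $t(G)=a(p-1)+1$. It is not sufficient, because a non-principal block can have larger Loewy length; see Remark \ref{rem}. To our knowledge, no bound for the $p$-length in (ii) was known, even for solvable groups.

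The earlier results on the case of equality include the following.

\begin{enumerate}[\rm(i)]
\item If $G$ has $p$-length $1$, then equality holds exactly when the Sylow $p$-subgroups are elementary abelian (Motose and Ninomiya \cite{MN}).

\item If equality holds and the Sylow $p$-subgroups are regular, then they are elementary abelian (Tsushima \cite{Ts2}).

\item For every $p$, affine semilinear groups give examples of $p$-length $2$ (Motose \cite{Mo3}).

\item Fukushima \cite{Fu1} characterized the examples of $p$-length $2$ in which the $p'$-factor between the two $p$-factors is abelian; see also \cite{Fu2}. This is the result closest to ours. Motose \cite{Mo11} later used Dickson near-fields to construct examples in which that factor is non-abelian.
\end{enumerate}

The proof runs as follows. Equality forces the truncated symmetric algebra of $O_p(G)$, and certain tensor products with it, to be semisimple. For suitable elements of order $p$, this rules out Jordan blocks of size other than $1$ and $p$. The truncated symmetric algebra can then be replaced by the permutation module on vectors, and we obtain a linear group all of whose orbits have length prime to $p$. Such groups are described by Giudici, Liebeck, Praeger, Saxl and Tiep \cite{GLPST}. The classification of finite simple groups enters only through Lemmas \ref{conc} and \ref{exc}.

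\medskip
{\bf Notation.} Groups are finite and modules are finite-dimensional. As $t(G)$ depends only on the characteristic of $k$, we take $k$ algebraically closed. We write $|G|_p=p^{a(G)}$, and we call $G$ \emph{extremal} if it is $p$-solvable and $t(G)=a(G)(p-1)+1$. The radical of $kG$ is $J(kG)$, and $P_G(S)$ is the projective cover of a simple $kG$-module $S$.

For a $kG$-module $X$, let $X^{(i)}$ be its $i$-th Frobenius twist, $i\in\mathbb{Z}$, and let
$$T(X)=\bigoplus_iT_i(X)=\Sym(X)/(v^p:v\in X)$$
be its truncated symmetric algebra. Then $T(X\oplus Y)=T(X)\otimes T(Y)$, and $T_i(X)=\Sym^i(X)$ for $i<p$. In degree $p$ there is an exact sequence
\begin{equation}\label{frob}
0\to X^{(1)}\to\Sym^p(X)\to T_p(X)\to0,
\end{equation}
in which $X^{(1)}$ is the space of $p$-th powers.

For an $\FF_pG$-module $W$ we put $T(W)=T(k\otimes W)$. Its top degree is $d=(p-1)\dim W$, and multiplication $T_i(W)\times T_{d-i}(W)\to T_d(W)$ is a perfect pairing. The module $T_d(W)$ is trivial, since it affords $\det^{p-1}$.

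\section{Preliminaries}

The first two lemmas are standard; see \cite{Ka} and \cite[Chapter 8]{Na}.

\begin{lemma}\label{rad}
Let $N$ be a normal subgroup of $G$.
\begin{enumerate}[\rm(i)]
\item $J(kN)kG=kGJ(kN)\subseteq J(kG)$, with equality if $p\nmid|G:N|$. In particular, $t(G)=t(O^{p'}(G))$.
\item If $N$ is a $p$-group, then $t(G)\ge t(N)+t(G/N)-1$.
\item {\rm (Jennings)} A $p$-group is extremal if and only if it is elementary abelian.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{cliff}
Let $N$ be a normal subgroup of $p$-power index in $G$, and let $\theta$ be a simple $kN$-module. Then exactly one simple $kG$-module $S$ lies over $\theta$. If $\theta$ is $G$-invariant, then $S|_N\cong\theta$. If $|G:N|=p$, then $\Ind_N^G\theta$ is uniserial of length $p$ when $\theta$ is $G$-invariant, and is isomorphic to $S$ otherwise.
\end{lemma}

By Clifford's theorem, a semisimple module stays semisimple on restriction to a subnormal subgroup. We use this freely.

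\begin{lemma}\label{ss}
Let $H$ be a finite group.
\begin{enumerate}[\rm(i)]
\item If a permutation module $k\Omega$ is semisimple, then all $H$-orbits on $\Omega$ have length prime to $p$.
\item Let $B$ be normal in $H$, let $x\in H\setminus B$ have order $p$, and let $Y$ be a $kB$-module such that $\Ind_B^HY$ is semisimple. Then no composition factor of $Y$ is $x$-invariant, and every extension of $Y$ to $B\lan x\ran$ is free over $k\lan x\ran$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For an orbit $\Delta$, the augmentation map $k\Delta\to k$ splits only if $p\nmid|\Delta|$.

(ii) Let $\theta$ be a composition factor of $Y$, so that $\Ind_B^H\theta$ is semisimple. Put $K=B\lan x\ran$. A short exact sequence of $kK$-modules is a direct summand of the restriction of the induced sequence. Hence induction takes non-split sequences to non-split sequences, and $\Ind_B^K\theta$ is semisimple. By Lemma \ref{cliff}, $\theta$ is not $x$-invariant.

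The module $Y$ is a summand of $(\Ind_B^HY)|_B$, so it is semisimple. In any extension of $Y$ to $K$, the element $x$ permutes the homogeneous components of $Y$ in cycles of length $p$. This gives the last claim.
\end{proof}

The next lemma is the $p$-solvable case of \cite[Theorem 2]{GLPST}.

\begin{lemma}\label{conc}
Let $H$ be a primitive $p$-solvable permutation group of degree $n$ and of order divisible by $p$. Suppose that all orbits of $H$ on subsets have length prime to $p$. Then $(H,n,p)$ is $(S_3,3,2)$, $(D_{10},5,2)$ or $(\mathrm{A}\GamL_1(8),8,3)$.
\end{lemma}

\begin{lemma}\label{exc}
Let $H\le\GL_n(p)$ be an irreducible, primitive, $p$-solvable group of order divisible by $p$. Suppose that all orbits of $H$ on vectors have length prime to $p$. Then $H$ is conjugate to a subgroup of $\GamL_1(p^n)$, or $p^n=9$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1]{GLPST}, either $H\le\GamL_1(p^n)$, or $H$ is transitive on the non-zero vectors, or $H$ belongs to a list of groups that are not $p$-solvable. (These have a normal subgroup $A_c$, $c\ge6$, or $M_{23}$ for $p=2$, and $\SL_2(5)$, $\mathrm{PSL}_2(11)$ or $M_{11}$ for $p=3$.)

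Suppose that $H$ is transitive and is not contained in a conjugate of $\GamL_1(p^n)$. By Hering's theorem \cite[Appendix 1]{Li}, one of the following holds.
\begin{enumerate}[\rm(a)]
\item $H$ has a non-abelian composition factor of order divisible by $p$.
\item $p^n=9$.
\item $n=2$, and $H$ normalizes $Q_8$ with $p\in\{5,7,11,23\}$, or $\SL_2(5)$ with $p\in\{11,19,29,59\}$.
\item $p^n=81$, and $H$ has a normal subgroup $E\cong 2^{1+4}_-$ with $H/E\le S_5$.
\end{enumerate}
Case (a) is excluded by hypothesis. In case (c) we have $p\nmid|H|$. In case (d), transitivity shows that $5$ divides $|H/E|$. Since $3$ does too, $H/E$ contains $A_5$, which is not $3$-solvable.
\end{proof}

\section{Projective covers and truncated symmetric algebras}

The following form of Wallace's bound is known (compare \cite{Lo}). We include the short proof.

\begin{lemma}\label{wal}
Let $G$ be $p$-solvable, and let $S$ be a simple $kG$-module of dimension prime to $p$. Then $J(kG)^{a(G)(p-1)}P_G(S)\ne0$.
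\end{lemma}

\begin{proof}
We use induction on $|G|$, the case $G=1$ being trivial. Let $N$ be a maximal normal subgroup, let $\theta$ be a simple summand of $S|_N$, and put $m=a(N)(p-1)$. By induction, $J(kN)^mP_N(\theta)$ is non-zero, so it contains the socle $\theta$ of $P_N(\theta)$.

If $p\nmid|G:N|$, we are done, because $P_N(\theta)$ is a summand of $P_G(S)|_N$. Otherwise $|G:N|=p$, and $\theta$ is $G$-invariant since $p\nmid\dim S$. By Lemma \ref{cliff}, the projective module $Y=\Ind_N^GP_N(\theta)$ is a sum of copies of $P_G(S)$. Now $J(kG)^mY$ contains $\Ind_N^G\theta$, which is uniserial of length $p$. Hence $J(kG)^{m+p-1}Y\ne0$.
\end{proof}

\begin{corol}\label{quot}
If $G$ is extremal, then $O_p(G)$ is elementary abelian and every quotient of $G$ is extremal.
\end{corol}

\begin{proof}
If $N$ is a normal $p$-subgroup, then $N$ and $G/N$ are extremal by Lemmas \ref{rad}(ii) and \ref{wal}. The first claim follows from Lemma \ref{rad}(iii). If $N$ is a normal $p'$-subgroup, then $t(G/N)\le t(G)$ and $a(G/N)=a(G)$, so $G/N$ is again extremal. Every quotient is reached by steps of these two kinds.
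\end{proof}

We now use the filtration of a projective module by powers of the radical of a normal subgroup. It was studied by Alperin, Collins and Sibley \cite{ACS}, and applied to Loewy lengths by Lorenz \cite{Lo}.

\begin{propo}\label{key}
Let $G$ be extremal, $V=O_p(G)$ and $H=G/V$. Then $S\otimes T(V)$ is a semisimple $kH$-module for every simple $kH$-module $S$ of dimension prime to $p$.
\end{propo}

\begin{proof}
Put $J=J(kG)$, $I=J(kV)kG$, $m=a(H)(p-1)$ and $d=a(V)(p-1)$. By hypothesis, $J^{m+d+1}=0$. Let $Y=P_G(S)$, so that $\bar Y=Y/IY$ is $P_H(S)$.

The graded algebra of $kV$ with respect to its radical is $T(V)$, with $G$ acting by conjugation. Since $Y$ is free over $kV$, multiplication gives isomorphisms of $kG$-modules
$$T_i(V)\otimes\bar Y\cong I^iY/I^{i+1}Y,\qquad 0\le i\le d.$$
They are compatible with multiplication in $T(V)$.

By Lemma \ref{wal}, the image of $J^mY$ in $\bar Y$ contains the socle $S$. Hence the image of $I^iJ^mY$ in $T_i(V)\otimes\bar Y$ contains $T_i(V)\otimes S$. Suppose that this last module is not semisimple. Then $JI^iJ^mY$ has non-zero image in $T_i(V)\otimes\bar Y$. As the pairing of $T_i(V)$ with $T_{d-i}(V)$ is perfect, we get $I^{d-i}JI^iJ^mY\neq0$. This contradicts $J^{m+d+1}=0$.
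\end{proof}

We are thus led to study the following situation.

\begin{hypo}\label{hyp}
The group $H\neq1$ is extremal and is generated by elements of order $p$. The $\FF_pH$-module $W$ is faithful and irreducible. For every simple $kH$-module $S$ of dimension prime to $p$, the module $S\otimes T(W)$ is semisimple.
\end{hypo}

Taking $S=k$, we see that $T(W)$ itself is then semisimple.

\section{Jordan blocks of elements of order $p$}

If $x$ has order $p$, then a $\lan x\ran$-module is a permutation module exactly when all Jordan blocks of $x$ have size $1$ or $p$. This property is unaffected by extension of scalars.

\begin{lemma}\label{split}
Let $x$ have order $p$, and let $X$ be a $k\lan x\ran$-module for which \eqref{frob} splits. Then $X$ is a permutation module.
\end{lemma}

\begin{proof}
The sequence also splits for every direct summand of $X$. So suppose that $X$ is a single Jordan block of size $n$, where $1<n<p$. Choose independent vectors $u,v\in X$ with $xu=u$ and $xv=v+u$. Let $\nu=1+x+\cdots+x^{p-1}=(x-1)^{p-1}$. In $\Sym^p(X)$ we have
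$$\nu(uv^{p-1})=u\sum_{j\in\FF_p}(v+ju)^{p-1}=-u^p.$$
But $\nu$ annihilates $X^{(1)}$. So every homomorphism $\Sym^p(X)\to X^{(1)}$ kills $u^p$, and none is a retraction.
\end{proof}

\begin{lemma}\label{orb}
Let $L=Q\rtimes\lan x\ran$, where $Q$ is a $p'$-group and $x$ has order $p$. Let $W$ be an $\FF_pL$-module which is a permutation module for $\lan x\ran$. If $T(W)$ is semisimple, then $x$ stabilizes every $Q$-orbit on $W$.
\end{lemma}

\begin{proof}
Let $W$ act on $T(W^*)$ by derivations. This gives an invariant pairing of $T_i(W)$ with $T_i(W^*)$, which is perfect because all exponents are less than $p$. So $T(W^*)$ is semisimple.

Choose a basis $y_1,\ldots,y_n$ of $W^*$ permuted by $x$. The monomials with all exponents less than $p$ give an $x$-equivariant graded section of the map $k[y_1,\ldots,y_n]\to T(W^*)$. Averaging over $Q$ gives an $L$-equivariant graded section. Compose it with the map onto
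$$k[y_1,\ldots,y_n]/(y_1^p-y_1,\ldots,y_n^p-y_n),$$
the module of $k$-valued functions on $W$. This module is filtered by degree with associated graded module $T(W^*)$, and our composite induces the identity on $T(W^*)$. So the composite is an isomorphism.

Hence the permutation module of $L$ on the set $W$ is semisimple. By Lemma \ref{ss}(i), every $L$-orbit has length prime to $p$, and is therefore a single $Q$-orbit.
\end{proof}

\begin{propo}\label{jordan}
Assume Hypothesis {\rm\ref{hyp}}, and suppose that $W$ is primitive. Let $x\in O_{p',p}(H)$ have order $p$. Then all Jordan blocks of $x$ on $W$ have size $1$ or $p$.
\end{propo}

\begin{proof}
Put $Q=O_{p'}(H)$ and $L=Q\lan x\ran$. As $L$ is subnormal in $H$, the $kL$-module $T(W)$ is semisimple, and so is $k\otimes W=T_1(W)$. Suppose that some simple $kL$-summand $X$ of $k\otimes W$ is not a permutation module for $\lan x\ran$. Then $X$ is not induced from $Q$, so $X|_Q$ is simple by Lemma \ref{cliff}.

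By Lemma \ref{split}, the sequence \eqref{frob} of $kL$-modules does not split. Since $\Sym^p(X)$ is a quotient of $X\otimes T_{p-1}(X)$, it follows that
\begin{equation}\label{notss}
X\otimes T_{p-1}(X)\ \text{ is not semisimple.}
\end{equation}
It also follows that $X^{(1)}$ is a composition factor of $T_p(X)$. For otherwise, by Lemma \ref{cliff}, the submodule $X^{(1)}$ would be a full $Q$-homogeneous component of $\Sym^p(X)$, and hence a direct summand.

Suppose first that $X^{(-1)}\not\cong X$. As $W$ is defined over $\FF_p$, the module $X^{(-1)}\oplus X$ is a summand of $k\otimes W$. So $T_p(X^{(-1)})\otimes T_{p-1}(X)$ is a summand of $T(W)$, and is semisimple. But $X$ is a composition factor of $T_p(X^{(-1)})$. This contradicts \eqref{notss}.

Now let $X^{(-1)}\cong X$. By primitivity, $W|_Q$ is homogeneous, so the simple $kQ$-summands of $k\otimes W$ are Frobenius twists of one another. Thus all of them are isomorphic to $X|_Q$, and $X|_Q$ is $H$-invariant. Let $P_1$ be a Sylow $p$-subgroup of $H$. Extend $X|_Q$ to $QP_1$ and induce to $H$. The resulting module has dimension prime to $p$, so it has a composition factor $S$ of dimension prime to $p$. By Lemma \ref{cliff}, $S|_L$ is a sum of copies of $X$. Hypothesis \ref{hyp} now shows that $X\otimes T(W)$ is semisimple, which again contradicts \eqref{notss}.
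\end{proof}

\section{The case of imprimitive modules}

The main result of this section is Proposition \ref{imp}. We begin with a lemma which needs only the semisimplicity of $T(W)$, and so can later be applied to normal subgroups.

\begin{lemma}\label{blocks}
Let $H$ be a $p$-solvable group generated by elements of order $p$. Let $W$ be a faithful, irreducible, imprimitive $\FF_pH$-module such that $T(W)$ is semisimple. Then $p=2$ and $W=W_1\oplus W_2\oplus W_3$, where $\dim W_i=2$ and $H$ induces $S_3$ on the summands. The kernel $B$ of this action is a non-trivial elementary abelian $3$-group.
\end{lemma}

\begin{proof}
Choose a decomposition $W=W_1\oplus\cdots\oplus W_n$, $n>1$, whose summands are permuted primitively by $H$. Let $B$ be the kernel of this action, and choose $x\in H\setminus B$ of order $p$.

Put $m=(p-1)\dim W_1$. If $m=1$, then each $W_i$ has a unique non-zero vector, and their sum is fixed by $H$. This contradicts irreducibility, so $m\ge2$.

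The module $T(W)$ is the direct sum of the subspaces
$$T_{\mathbf d}=T_{d_1}(W_1)\otimes\cdots\otimes T_{d_n}(W_n),\qquad \mathbf d\in\{0,\ldots,m\}^n,$$
and $H$ permutes them. In particular,
\begin{equation}\label{reg}
\Ind_B^HT_{\mathbf d}\ \text{ is semisimple if $\mathbf d$ has trivial stabilizer in $H/B$.}
\end{equation}
If $\mathbf d$ equals $m$ on a subset $\Delta$ and $0$ elsewhere, then $T_{\mathbf d}$ is the top component of $T(\bigoplus_{i\in\Delta}W_i)$. The stabilizer of $\Delta$ acts trivially on it. So these subspaces together form the permutation module on the subsets of $\{1,\ldots,n\}$. By Lemmas \ref{ss}(i) and \ref{conc}, $H/B$ is $S_3$, $D_{10}$ or $\mathrm{A}\GamL_1(8)$.

\smallskip
(i) Suppose that $H/B$ is $D_{10}$ or $\mathrm{A}\GamL_1(8)$. Then $x$ has two cycles $\Delta,\Delta'$ of length $p$, and the stabilizer of $\Delta$ is $B\lan x\ran$. (In the second case, note that $\mathrm{AGL}_1(8)$ is regular on $3$-subsets.) Let $\mathbf d$ equal $1$ on $\Delta$, $m$ at one point of $\Delta'$, and $0$ elsewhere. Then $\mathbf d$ has trivial stabilizer in $H/B$.

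As a $kB$-module, $T_{\mathbf d}$ is isomorphic to $Y=\bigotimes_{i\in\Delta}T_1(W_i)$, which is a $B\lan x\ran$-invariant subspace of $T(W)$. By \eqref{reg} and Lemma \ref{ss}(ii), $Y$ is free over $k\lan x\ran$. On the other hand, choose a basis of one $W_i$ with $i\in\Delta$, and transport it to the other factors by powers of $x$. Then $x$ permutes the resulting basis of $Y$ and fixes some of its members. So $Y$ is not free, a contradiction.

\smallskip
(ii) Thus $p=2$ and $H/B=S_3$. We may assume that $x$ interchanges $W_1$ and $W_2$. For $0<j<m$, apply \eqref{reg} and Lemma \ref{ss}(ii) to $\mathbf d=(m,0,j)$. We find that $T_j(W_3)$ is free over $k\lan x\ran$ and has no $x$-invariant $B$-composition factor.

The involution $x$ permutes some basis of $W_3$, with $c$ orbits, say. It then permutes the monomial basis of $T(W_3)$ and fixes $2^c$ monomials. These must lie in degrees $0$ and $m$, so $c=1$. Hence $\dim W_3=m=2$.

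If $B$ induces a group of order $1$, $2$ or $6$ on $W_3$, then the $B$-composition factors of $T_1(W_3)$ are $x$-invariant. So $B$ induces a group of order $3$ on $W_3$, and hence on each $W_i$.
\end{proof}

\begin{propo}\label{imp}
Assume Hypothesis {\rm\ref{hyp}}, and suppose that $W$ is imprimitive. Then $|W|=64$, and $H$ is a dihedral subgroup of order $18$ in $\GamL_1(64)$.
\end{propo}

\begin{proof}
We use the notation of Lemma \ref{blocks}. Let $x\in H$ be an involution, and put $K=B\lan x\ran$ and $R=O_3(H)$. Then $|H:R|=2$.

Suppose that $C_B(x)\ne1$. Then $x$ fixes a non-trivial linear character $\theta$ of $B$. If $\theta$ is $H$-invariant, then $H/\ker\theta$ has order $18$ and has a central subgroup of order $3$. Its Sylow $3$-subgroup is abelian, so it has a quotient of order $3$. This is impossible, as $H$ is generated by involutions.

So the inertia group of $\theta$ is $K$. Extend $\theta$ to $K$ and induce to $H$, obtaining a simple module $S$ of dimension $3$. The permutation module $\Ind_K^Hk$ is a summand of $T(W)$, so $S\otimes\Ind_K^Hk$ is semisimple. By Mackey's formula, this module has $\Ind_B^H\theta$ as a summand. This contradicts Lemma \ref{ss}(ii).

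Hence $C_B(x)=1$, and so $C_R(x)=1$. Therefore $R$ is abelian and $x$ inverts it, so every subgroup of $R$ is normal in $H$. It follows that $R$ is faithful on each irreducible $R$-submodule of $W$. Thus $R$ is cyclic, and $|R|=9$. A faithful irreducible $\FF_2R$-module has dimension $6$, so $R$ is irreducible on $W$. Its normalizer in $\GL(W)$ is $\GamL_1(64)$.
\end{proof}

\section{The case of primitive modules}

\begin{propo}\label{prim}
Assume Hypothesis {\rm\ref{hyp}}, and suppose that $W$ is primitive, of order $p^n$. Then $|H|_p=p$, and $H$ is conjugate to a subgroup of $\GamL_1(p^n)$.
\end{propo}

\begin{proof}
Let $Q=O_{p'}(H)$, and let $P$ be a Sylow $p$-subgroup of $O_{p',p}(H)$. Then $P\ne1$, and $P$ is elementary abelian by Corollary \ref{quot}. By Proposition \ref{jordan} and Lemma \ref{orb}, $P$ stabilizes every $Q$-orbit on $W$.

Put $N=O^{p'}(QP)$. This is a normal subgroup of $H$, generated by elements of order $p$, and all its orbits on $W$ have length prime to $p$. Let $W_0$ be an irreducible $N$-submodule of $W$. Since $W|_N$ is homogeneous, $N$ is faithful on $W_0$. Also, $T(W_0)$ is a semisimple $kN$-module.

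If $W_0$ is imprimitive, then $|P|=p=2$ by Lemma \ref{blocks}. If $W_0$ is primitive, we apply Lemma \ref{exc}. The case $|W_0|=9$ does not occur: an element of order $3$ in $\GL_2(3)$ has a Jordan block of size $2$, contrary to Proposition \ref{jordan}. So $N$ embeds in $\GamL_1(|W_0|)$, whose Sylow $p$-subgroups are cyclic. Again $|P|=p$.

By the Hall--Higman lemma \cite[Lemma 1.2.3]{HH}, $QP/Q$ is self-centralizing in $H/Q$. Hence $|H:QP|$ divides $p-1$. As $H$ is generated by $p$-elements, $H=QP=N$. Thus $W_0=W$ is primitive, and the result follows from the previous paragraph.
\end{proof}

\begin{corol}\label{irr}
Under Hypothesis {\rm\ref{hyp}}, one can identify $W$ with a field $\FF_{q^p}$ in such a way that $\sigma_q\in H\le U(q)\lan\sigma_q\ran$.
\end{corol}

\begin{proof}
By Propositions \ref{imp} and \ref{prim}, we may assume that $H\le\GamL_1(|W|)$ and $|H|_p=p$. So $|W|=q^p$ for some $q$. By Sylow's theorem, we may assume that $\sigma_q\in H$. Then $H$ is generated by conjugates of $\sigma_q$, and these lie in $U(q)\lan\sigma_q\ran$.
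\end{proof}

\section{Groups of $p$-length at most $2$}

We first show that the groups \eqref{std} are extremal. They have the type considered in \cite{Mo3,Fu1}, and we give a direct argument for completeness.

\begin{propo}\label{suff}
Every group $G$ of the form \eqref{std} is extremal.
\end{propo}

\begin{proof}
Write $M_j$, $U_j$, $\sigma_j$ for $M(q_j)$, $U(q_j)$, $\sigma_{q_j}$. Put $V=\prod_j\FF_{q_j^p}$ and $R=\prod_jU_j$, so that $G=VRD$.

An element $u\in\FF_{q_j}^\times$ has norm $u^p$. Hence $\FF_{q_j^p}^\times=U_j\times\FF_{q_j}^\times$. It follows that $\sigma_j$ fixes no non-trivial element or character of $U_j$, and that it stabilizes every $U_j$-orbit on $\FF_{q_j^p}$. Let $e_j=|U_j|^{-1}\sum_{u\in U_j}u$. By the last remark,
\begin{equation}\label{comm}
\sigma_j\ \text{ commutes with }\ e_jbe_j\ \text{ for all } b\in kM_j.
\end{equation}

For $x\in D$, let $e(x)$ be the product of those $e_j$ for which $\lambda_j(x)\ne1$. Let $Z$ be the ideal of $kG$ generated by the elements $z_x=e(x)(x-1)$, and let $I=J(kV)kG$.

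\smallskip
(i) We claim that $J(kG)\subseteq I+Z$. Let $Y$ be a $kG$-module annihilated by $I+Z$, and let $Y_\chi$ be the eigenspace of a linear character $\chi$ of $R$. If $x\in D$ fixes $\chi$, then $\chi$ is trivial on $U_j$ whenever $\lambda_j(x)\neq1$. So $e(x)$ acts as the identity on $Y_\chi$, and therefore so does $x$. Thus the inertia group of $\chi$ in $RD$ acts on $Y_\chi$ by scalars. By Clifford theory, $Y$ is semisimple. This proves the claim.

\smallskip
(ii) We claim that $Z^n=0$ for $n>a(D)(p-1)$. Since $D$ commutes with each $z_x$, it suffices to show that
\begin{equation}\label{word}
m_0z_{x_1}m_1\cdots z_{x_n}m_n=0
\end{equation}
for all $m_i\in\prod_jM_j$ and $x_i\in D$. The left side is the alternating sum of the elements
$$F(y_1,\ldots,y_n)=m_0\,e(x_1)y_1\,m_1\cdots e(x_n)y_n\,m_n,\qquad y_i\in\{1,x_i\}.$$

Embed $G$ in $D\times\prod_jA(q_j)$ by sending $x\in D$ to $(x,\lambda_1(x),\ldots,\lambda_r(x))$. Then $F$ becomes $(y_1\cdots y_n)\otimes F_1\otimes\cdots\otimes F_r$, with
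$$F_j=b_0\,e_j\tau_1\,b_1\,e_j\tau_2\cdots e_j\tau_l\,b_l.$$
Here $b_0,\ldots,b_l\in M_j$ do not depend on the $y_i$, and $\tau_1,\ldots,\tau_l$ are the elements $\lambda_j(y_i)$ for those $i$ with $\lambda_j(x_i)\ne1$. By \eqref{comm}, $F_j$ depends only on the product $\tau_1\cdots\tau_l=\lambda_j(y_1\cdots y_n)$.

Hence $F$ depends only on $y_1\cdots y_n$. So the left side of \eqref{word} is the image of $\prod_i(x_i-1)$ under a linear map $kD\to kG$. This product is zero, because $n\ge t(D)$.

\smallskip
Finally, $I^{a(V)(p-1)+1}=0$. As $I$ and $Z$ are ideals, (i) and (ii) give $J(kG)^{a(G)(p-1)+1}=0$. Lemma \ref{wal} completes the proof.
\end{proof}

\begin{remar}\label{rem}
Let $p=2$ and $G=C_3^3\rtimes S_4$, where $S_4$ permutes the three factors through its quotient $S_3$. Then $G/O_{2'}(G)\cong A(2)$ is extremal. A character of $C_3^3$ that is non-trivial on just one factor has inertia group $C_3^3\rtimes D_8$. So $kG$ has a block Morita equivalent to $kD_8$, and $t(G)\ge t(D_8)=5$. Thus $G$ is not extremal.
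\end{remar}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
By Lemma \ref{rad}(i), we may assume that $G=O^{p'}(G)$. One implication is Proposition \ref{suff}. For the other, let $G\neq1$ be extremal, and use induction on $|G|$.

Put $V=O_p(G)$ and $H=G/V$. By Corollary \ref{quot}, $V$ is elementary abelian. By the Hall--Higman lemma, $H$ acts faithfully on $V$. By Corollary \ref{quot} and induction, $H/O_{p'}(H)$ has the form \eqref{std}. Its Sylow $p$-subgroups are therefore generated by elements of order $p$, and so is $H=O^{p'}(H)$.

By Proposition \ref{key}, $V$ is a semisimple $\FF_pH$-module. Write
$$V=V_0\oplus V_1,\qquad V_1=W_1\oplus\cdots\oplus W_r,$$
where $H$ is trivial on $V_0$ and the $W_j$ are non-trivial and irreducible. The same proposition shows that each pair $(H/C_H(W_j),W_j)$ satisfies Hypothesis \ref{hyp}. By Corollary \ref{irr}, we may take $W_j=\FF_{q_j^p}$, with $H$ inducing $R_j\lan\sigma_{q_j}\ran$ for some $R_j\le U(q_j)$. Here $R_j\ne1$ by irreducibility.

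In particular, $H$ has a normal $p$-complement. Lift it to a $p'$-subgroup $R$ of $G$. Then $R$ embeds in $\prod_jU(q_j)$, and we have $[V,R]=V_1$ and $C_V(R)=V_0$. By the Frattini argument, $G=V_1\rtimes N_G(R)$. So a Sylow $p$-subgroup $D$ of $N_G(R)$ is a complement to the normal subgroup $V_1R$. By Corollary \ref{quot}, $D\cong G/V_1R$ is elementary abelian. After changing the identification of each $W_j$ by an element of $R_j$, we may assume that $D$ induces $\lan\sigma_{q_j}\ran$ on $W_j$.

It remains to show that $R=\prod_jU(q_j)$. Let $1\neq x\in D$. By the normal basis theorem, $V_1$ is a permutation module for $\lan x\ran$. The image of $R\lan x\ran$ in $H$ is normal, so $T(V_1)$ is semisimple for this group. By Lemma \ref{orb}, $D$ stabilizes every $R$-orbit on $V_1$. These orbits have length prime to $p$, so each contains a vector fixed by $D$. Counting the vectors with all $r$ components non-zero, we get
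$$|R|\prod_j(q_j-1)\ge\prod_j(q_j^p-1).$$
Hence $|R|\ge\prod_j|U(q_j)|$, and $G$ has the form \eqref{std}.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor}}]
The principal block of a $p$-solvable group $G$ is isomorphic to $k[G/O_{p'}(G)]$; see \cite[Chapter 10]{Na}. So (i) follows from Theorem \ref{main}.

In (ii), $G/O_{p'}(G)$ is extremal by Corollary \ref{quot}. Hence $G$ has the same $p$-length as a group of the form \eqref{std}, and isomorphic Sylow $p$-subgroups. The $p$-length is at most $2$. The Sylow $p$-subgroups embed in $D\times\prod_j(\FF_{q_j^p}\rtimes\lan\sigma_{q_j}\ran)$. Each $\FF_{q_j^p}$ is a free $\FF_p\lan\sigma_{q_j}\ran$-module, so this group embeds in a direct power of $C_p\wr C_p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACS} J.~L. Alperin, M.~J. Collins and D.~A. Sibley, Projective modules, filtrations and Cartan invariants, \emph{Bull. London Math. Soc.} {\bf 16} (1984), 416--420.

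\bibitem{Fu1} H. Fukushima, On groups $G$ of $p$-length $2$ whose nilpotency indices of $J(KG)$ are $a(p-1)+1$, \emph{Hokkaido Math. J.} {\bf 20} (1991), 523--530.

\bibitem{Fu2} H. Fukushima, On $p$-radical groups $G$ and the nilpotency indices of $J(kG)$, \emph{Osaka J. Math.} {\bf 31} (1994), 773--785; II, \emph{ibid.} {\bf 33} (1996), 637--648.

\bibitem{GLPST} M. Giudici, M.~W. Liebeck, C.~E. Praeger, J. Saxl and P.~H. Tiep, Arithmetic results on orbits of linear groups, \emph{Trans. Amer. Math. Soc.} {\bf 368} (2016), 2415--2467.

\bibitem{HH} P. Hall and G. Higman, On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem, \emph{Proc. London Math. Soc.} (3) {\bf 6} (1956), 1--42.

\bibitem{Ka} G. Karpilovsky, \emph{The Jacobson Radical of Group Algebras}, North-Holland, Amsterdam, 1987.

\bibitem{Li} M.~W. Liebeck, The affine permutation groups of rank three, \emph{Proc. London Math. Soc.} (3) {\bf 54} (1987), 477--516.

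\bibitem{Lo} M. Lorenz, On Loewy lengths of projective modules for $p$-solvable groups, \emph{Comm. Algebra} {\bf 13} (1985), 1193--1212.

\bibitem{Mo3} K. Motose, On the nilpotency index of the radical of a group algebra. III, \emph{J. London Math. Soc.} (2) {\bf 25} (1982), 39--42.

\bibitem{Mo11} K. Motose, On the nilpotency index of the radical of a group algebra. XI, \emph{Math. J. Okayama Univ.} {\bf 44} (2002), 51--56.

\bibitem{MN} K. Motose and Y. Ninomiya, On the nilpotency index of the radical of a group algebra, \emph{Hokkaido Math. J.} {\bf 4} (1975), 261--264.

\bibitem{Na} G. Navarro, \emph{Characters and Blocks of Finite Groups}, Cambridge University Press, Cambridge, 1998.

\bibitem{Ts1} Y. Tsushima, Some notes on the radical of a finite group ring, \emph{Osaka J. Math.} {\bf 15} (1978), 647--653.

\bibitem{Ts2} Y. Tsushima, Some notes on the radical of a finite group ring. II, \emph{Osaka J. Math.} {\bf 16} (1979), 35--38.

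\bibitem{Wa} D.~A.~R. Wallace, Lower bounds for the radical of the group algebra of a finite $p$-soluble group, \emph{Proc. Edinburgh Math. Soc.} (2) {\bf 16} (1968/69), 127--134.

\end{thebibliography}

\end{document}
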